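\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of uniqueness of self-similar solutions to Smoluchowski's
coagulation equation for nearly constant kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof that Smoluchowski's coagulation equation has at most one
self-similar profile of given mass if its kernel satisfies
\[
 -\eps \leq K(x,y)-2 \leq \eps \Big( \Big(\frac{x}{y}\Big)^{\alpha}
 + \Big(\frac{y}{x}\Big)^{\alpha}\Big)
\]
with $\alpha\in[0,1)$ and $\eps$ small. The proof covers all these exponents, and
needs neither regularity of $K$ nor a matching lower bound. We show that the
difference of two profiles is small in Zolotarev's norm, and almost invariant under
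small translations, both relative to its own $L^1$-norm. This forces it to vanish.
\end{abstract}

\section{Introduction}

Smoluchowski's coagulation equation
\begin{equation}\label{smolu}
 \partial_t \phi(\xi,t) = \frac 1 2 \int_0^\xi K(\xi{-}\eta,\eta)
 \phi(\xi{-}\eta,t) \phi(\eta,t)\,d\eta
 - \phi(\xi,t) \int_0^{\infty} K(\xi,\eta) \phi(\eta,t)\,d\eta
\end{equation}
governs the size distribution $\phi$ of clusters that merge in pairs at a symmetric
rate $K\geq0$. For homogeneous kernels its solutions are expected to become
self-similar. This is known for the solvable kernels, such as $K=2$ \cite{MePe04}.
For many other kernels self-similar solutions exist \cite{EMR05,FouLau05}, but their
uniqueness is understood only in special cases.

If $K$ is homogeneous of degree zero, the self-similar solutions of finite mass have
the form $\phi(\xi,t)=t^{-2}f(\xi/t)$, and one integration of \eqref{smolu} leads to
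\begin{equation}\label{profile}
 x^2 f(x) = \int_0^x \int_{x-y}^{\infty} y\,K(y,z) f(y)f(z)\,dz\,dy\,.
\end{equation}
By a \emph{profile} we mean a measurable function $f\geq 0$ on $(0,\infty)$ that has
finite mass $\int_0^\infty xf(x)\,dx$ and satisfies \eqref{profile} almost everywhere.
We assume that $K$ is measurable and symmetric, and that
\begin{equation}\label{kernel}
 -\eps \leq K(x,y)-2 \leq \eps \Big( \Big(\frac{x}{y}\Big)^{\alpha}
 + \Big(\frac{y}{x}\Big)^{\alpha}\Big)\qquad\mbox{for all }x,y>0\,.
\end{equation}

\begin{theorem}\label{T.uniqueness}
For every $\alpha\in[0,1)$ there is $\eps_0>0$ such that, if $K$ satisfies
\eqref{kernel} with $\eps\leq\eps_0$, then any two profiles with the same mass agree
almost everywhere.
\end{theorem}

Niethammer and Vel\'azquez \cite{NV14} stated this result for kernels that are also
homogeneous of degree zero and satisfy a bound on $\partial_xK$. We use neither
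assumption. Together with Throm they later reported a gap in their argument
\cite{NTV15}, and proved uniqueness for $\alpha<1/2$ under analyticity and further
assumptions on $K$ \cite{NTV15,NTV16}. The work closest to ours is Throm's much
shorter proof in weighted $L^1$-spaces \cite{Thr21}. It applies to continuous
homogeneous kernels, but for $\alpha\geq 1/2$ it requires that
$K-2\geq c_*\eps((x/y)^\alpha+(y/x)^\alpha)$. For bounded perturbations Ca\~nizo and
Throm \cite{CT21} derived uniqueness, and also convergence to the profile, from a
spectral gap. We know of no earlier complete proof in the generality stated in
\cite{NV14}.

The proofs in \cite{NTV15,Thr21} rely on the exponential decay of profiles, on the
inversion of the operator linearized around $e^{-x}$, and on a long analysis of a
boundary layer at $x=0$. Our proof uses no result from these papers, no
linearization around $e^{-x}$ and no compactness argument. The only a priori
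information it needs concerns moments of order at most two, and is derived in Section
\ref{S.apriori}. In Section \ref{S.uniqueness} we show that the difference $h$ of two
profiles satisfies
\[
 \|h\|_*\leq C\eps\|h\|_{L^1}\qquad\mbox{and}\qquad
 \|h(\cdot+t)-h\|_{L^1}\leq C\big(\eps+t^{(1-\alpha)/2}\big)\|h\|_{L^1}\,,
\]
where $\|\cdot\|_*$ is a weak norm. Mollifying $h$ then gives $h=0$. The main idea
lies in the proof of the second estimate. We differentiate all of \eqref{profile}
except one term, which describes the absorption of smaller clusters at the rate $K-2$.
Left in integrated form this term is of order $\eps$, and the boundary layer analysis
reduces to one differential inequality.

Several ingredients are borrowed. The weak norm is Zolotarev's \cite{Zol76}. Its
contraction property is classical for distributional fixed point equations \cite{RR95}
and for the Tjon--Wu equation (see e.g.\ \cite{Kaim07}), whose steady states are the
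profiles for $K=2$. An analogue for \eqref{smolu} in terms of the Laplace transform is
in \cite{CLT21}. Passing from a weak to a strong norm by interpolation is common in
kinetic theory \cite{CGT99}. Negative moments were obtained from the lower bound on
$K$ in \cite{NV14}, by another argument. The $L^1$-setting is that of \cite{Thr21},
and an ordinary differential equation is used near $x=0$ in \cite{NTV15,Thr21} too.

\medskip
We end the introduction with a normalization. We may assume that $\eps\leq1$ and that
the common mass $M$ is positive. Put $c=1-\eps/2$ and $b=cM$. If $f$ is a profile of
mass $M$, then $cbf(bx)$ is a profile of mass one for the kernel $K(bx,by)/c$, which
lies between $2$ and $2+6\eps\max(x/y,y/x)^\alpha$. After renaming $\eps$, it
therefore suffices to consider profiles of mass one and kernels with
\begin{equation}\label{W}
 K=2+W\,,\qquad 0\leq W(x,y)\leq \eps\max\Big(\frac xy,\frac yx\Big)^{\alpha}\,,
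 \qquad \eps\leq 1\,.
\end{equation}
We do so from now on. Constants $C$, and the meaning of ``sufficiently small'',
depend only on $\alpha$. Integrals without limits are over $(0,\infty)$, and
$\|\cdot\|$ is the norm of $L^1(0,\infty)$. We also fix
\[
 \sigma=\frac{1-\alpha}{2}\in\Big(0,\frac12\Big]\,,\qquad\mbox{so that}\quad
 \alpha+\sigma=1-\sigma\,.
\]

\section{A priori estimates}\label{S.apriori}

We write $M_p=\int x^pf(x)\,dx$, so that $M_1=1$. For a function $P=P(y,z)$ let
\[
 J[P](x)=\int_0^x\int_{x-y}^\infty yP(y,z)\,dz\,dy\,.
\]
With $(f\otimes g)(y,z)=f(y)g(z)$, equation \eqref{profile} reads
$x^2f=J[K\,f\otimes f]$. By Fubini's theorem,
\begin{equation}\label{fubini}
 \int w(x)J[P](x)\,dx=\iint yP(y,z)\Big(\int_y^{y+z}w(x)\,dx\Big)\,dy\,dz\,.
\end{equation}
This holds in $[0,\infty]$ if $w,P\geq0$. It holds for signed $w$ and $P$ if the
right-hand side is finite for $|w|$ and $|P|$.

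\subsection{Moment bounds}

We first show that a profile is small near zero if it has enough clusters away from
zero. Let $F(\rho)=\int_\rho^\infty f(x)\,dx$, which is finite for $\rho>0$.

\begin{lemma}\label{L.zero}
Let $f$ be a profile, $\rho>0$ and $\beta\geq0$. If $\delta:=2F(\rho)-1-\beta>0$, then
\[
 M_{-\beta}\leq \rho^{-1-\beta}\Big(1+\frac{1+\beta}{\delta}\Big)\,.
\]
\end{lemma}
\begin{proof}
Let $G(x)=\int_0^x yf(y)\,dy\leq 1$. Keeping only $z>\rho$ in \eqref{profile} and using
$K\geq2$, we find $xG'(x)\geq 2F(\rho)G(x)$ for almost all $x<\rho$. Hence
$G(x)\leq(x/\rho)^{2F(\rho)}$ on $(0,\rho)$. The claim follows by inserting these two
bounds on $G$ into $M_{-\beta}=(1+\beta)\int x^{-2-\beta}G(x)\,dx$.
\end{proof}

\begin{lemma}\label{L.moments}
Every profile satisfies $M_0\leq1$ and $M_p\leq C$ for $0\leq p\leq2$.
\end{lemma}
\begin{proof}
If $M_0$ were infinite, we would have $F(\rho)>1/2$ for some $\rho$, and Lemma
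\ref{L.zero} with $\beta=0$ would give a contradiction. Now \eqref{fubini} with
$w=x^{-2}$ and the symmetry of $K$ yield
\[
 M_0=\iint\frac{z}{y+z}\,K\,f\otimes f=\frac12\iint K\,f\otimes f\geq M_0^2\,.
\]
Thus $M_0\leq1$, and $M_p\leq1$ for $p\in[0,1]$ by H\"older's inequality.

Next let $1<p\leq2$ and $w=x^{p-2}$. Then $y\int_y^{y+z}w$ is at most $y^{p-1}z$, and
also at most $yz^{p-1}/(p-1)$. We use the first bound for $z\leq y$ and the second for
$z>y$. Since $K\leq3\max(y/z,z/y)^\alpha$, identity \eqref{fubini} gives
\[
 M_p\leq\frac{6}{p-1}\,M_{p-1+\alpha}M_{1-\alpha}
 \leq\frac{6}{p-1}\,M_{p-(1-\alpha)}\,.
\]
Finitely many applications of this inequality show that $M_2<\infty$. For $p=2$ it
gives, with H\"older's inequality, $M_2\leq 6M_{1+\alpha}\leq6M_2^\alpha$. Hence
$M_2\leq C$, and $M_p\leq M_0+M_2\leq C$ for $p\in[0,2]$.
\end{proof}

\subsection{Comparison of profiles in a weak norm}

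If $\int(1+x^2)|h|\,dx<\infty$ and $\int xh\,dx=0$, we define
\[
 \|h\|_*=\sup\Big\{\int\varphi h\,dx\;:\;\varphi\in C^2([0,\infty)),\
 \varphi(0)=0,\ |\varphi''|\leq1\Big\}\,.
\]
By Taylor's formula $\|h\|_*\leq\frac12\int x^2|h|\,dx<\infty$. This applies to the
difference of two profiles because their masses are equal.

\begin{lemma}\label{L.weak}
For $i=1,2$ let $f_i$ be a profile for a kernel $2+W_i$ as in \eqref{W}. Then
\[
 \|f_1-f_2\|_*\leq E:=\frac12\iint yz\,
 \big|W_1\,f_1\otimes f_1-W_2\,f_2\otimes f_2\big|\,dy\,dz\,.
\]
\end{lemma}
\begin{proof}
Put $h=f_1-f_2$ and $f=(f_1+f_2)/2$, so that
\begin{equation}\label{polar}
 f_1\otimes f_1-f_2\otimes f_2=h\otimes f+f\otimes h\,.
\end{equation}
Given $\varphi$ as in the definition of $\|\cdot\|_*$, let
\[
 \psi(x)=\int_0^1\varphi(sx)\,ds\,,\qquad D(y,z)=\psi(y+z)-\psi(y)-\psi(z)\,.
\]
Then $x\psi'+\psi=\varphi$, $\psi(0)=0$ and $|\psi''|\leq1/3$, and hence
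$|D(y,z)|\leq yz/3$. The function $w=(\psi/x)'=\int_0^1s\psi''(sx)\,ds$ is bounded, so
by Lemma \ref{L.moments} we may use it in \eqref{fubini}. Since
$x^2w=\varphi-2\psi$, symmetrization in $y$ and $z$ gives
\[
 \int(\varphi-2\psi)f_i\,dx=\frac12\iint(2+W_i)\,D\;f_i\otimes f_i\,dy\,dz\,.
\]
Subtracting these two identities and using \eqref{polar}, we obtain
\[
 \int\varphi h\,dx\leq2\int\chi h\,dx+\frac E3\,,\qquad\mbox{where}\quad
 \chi(y)=\psi(y)+\int D(y,z)f(z)\,dz\,.
\]
We have $\chi(0)=0$ and
\[
 \chi''(y)=\big(1-\|f\|\big)\psi''(y)+\int\psi''(y+z)f(z)\,dz\,.
\]
As $\|f\|\leq1$, it follows that $|\chi''|\leq1/3$. Therefore
$\|h\|_*\leq\frac23\|h\|_*+\frac13E$.
\end{proof}

A comparison with the constant kernel now makes Lemma \ref{L.zero} uniform.

\begin{lemma}\label{L.negative}
If $\eps$ is sufficiently small, every profile satisfies
\begin{equation}\label{moments}
 M_0\geq\frac78\qquad\mbox{and}\qquad M_p\leq C\quad\mbox{for }
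 -\alpha-\sigma\leq p\leq2\,.
\end{equation}
\end{lemma}
\begin{proof}
The function $e^{-x}$ is a profile of mass one for $K=2$. Lemmas \ref{L.weak} and
\ref{L.moments} thus give $\|f-e^{-x}\|_*\leq\eps M_{1+\alpha}M_{1-\alpha}\leq C\eps$.
Testing with $q^{-2}(1-e^{-qx})$, we find for all $q,\rho>0$ that
\[
 F(\rho)+q\rho\geq\int(1-e^{-qx})f(x)\,dx\geq\frac{q}{1+q}-C\eps q^2\,.
\]
Choose $q=12/\sigma$ and $\rho=q^{-2}$, and let $\eps$ be so small that
$C\eps\leq q^{-3}$. Then $M_0\geq F(\rho)\geq1-3/q=1-\sigma/4\geq7/8$. Moreover, Lemma
\ref{L.zero} applies with $\beta=\alpha+\sigma=1-\sigma$ and $\delta\geq\sigma/2$.
So $M_{-\alpha-\sigma}\leq C$, and the other moments in \eqref{moments} are at most
$M_{-\alpha-\sigma}+M_2$.
\end{proof}

\section{Uniqueness proof}\label{S.uniqueness}

Let $f_1$ and $f_2$ be profiles for the same kernel, with $\eps$ as in Lemma
\ref{L.negative}. We put $h=f_1-f_2$ and $f=(f_1+f_2)/2$. From here on $M_p$ denotes
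the moments of this average, which also satisfy \eqref{moments}. By \eqref{polar},
\begin{equation}\label{heq}
 x^2h=J\big[K\,(h\otimes f+f\otimes h)\big]\,.
\end{equation}

\subsection{The contraction argument}

\begin{lemma}\label{L.difference}
We have $\|x^ph\|\leq C\|h\|$ for $0\leq p\leq2$, and $\|h\|_*\leq C\eps\|h\|$.
\end{lemma}
\begin{proof}
From \eqref{heq}, \eqref{fubini} with $w=1$, and \eqref{moments} we get
\begin{align*}
 \|x^2h\|&\leq2\iint yz\,K(y,z)|h(y)|f(z)\,dy\,dz\\
 &\leq C\big\|(x^{1-\alpha}+x^{1+\alpha})h\big\|\leq\frac12\|x^2h\|+C\|h\|\,,
\end{align*}
where the last step is Young's inequality and uses $\alpha<1$. Since $\|x^2h\|$ is
finite, the first claim follows. Lemma \ref{L.weak} with $W_1=W_2=W$ then gives
\[
 \|h\|_*\leq\iint yz\,W(y,z)|h(y)|f(z)\,dy\,dz
 \leq C\eps\big\|(x^{1-\alpha}+x^{1+\alpha})h\big\|\leq C\eps\|h\|\,.\qedhere
\]
\end{proof}

Thus $h$ can be nonzero only if it varies on small scales. This is ruled out by the
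next estimate, which we prove in Section \ref{S.main}.

\begin{prop}\label{P.main}
For all $t>0$ we have $\|h(\cdot+t)-h\|\leq C(\eps+t^\sigma)\|h\|$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{T.uniqueness}]
Fix a smooth function $\eta\geq0$ on $\mathbb R$ with compact support in $(0,1)$ and
integral one. Let $\eta_t(s)=\eta(s/t)/t$ and $h_t(x)=\int\eta_t(s)h(x+s)\,ds$.
Proposition \ref{P.main} implies $\|h-h_t\|\leq C(\eps+t^\sigma)\|h\|$. On the other
hand,
\[
 \|h_t\|=\int\varphi(y)h(y)\,dy\qquad\mbox{with}\quad
 \varphi(y)=\int\eta_t(y-x)\sgn h_t(x)\,dx\,.
\]
The function $\varphi$ is smooth, with $\varphi(0)=0$ and $|\varphi''|\leq Ct^{-2}$.
Hence $\|h_t\|\leq Ct^{-2}\|h\|_*$, and Lemma \ref{L.difference} yields
\[
 \|h\|\leq C\big(t^\sigma+\eps+\eps t^{-2}\big)\|h\|\,.
\]
We choose first $t$ and then $\eps$ so small that the factor on the right is less than
one. Then $h=0$.
\end{proof}

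\subsection{Proof of Proposition \ref{P.main}}\label{S.main}

We write $h$ as the sum of a small part $r$ and a regular part $v$. Let
$\tilde W(y,z)=W(y,z)\mathbf 1_{\{z<y\}}$ and $\tilde K=K-\tilde W$, and define
\[
 x^2r=J[\tilde W\,f\otimes h]\,,\qquad x^2v=J[P]\,,\qquad
 P=K\,h\otimes f+\tilde K\,f\otimes h\,.
\]
Then $h=r+v$ by \eqref{heq}. We are going to show that
\begin{equation}\label{goal}
 \|r\|\leq C\eps\|h\|\qquad\mbox{and}\qquad\|x^{1-\sigma}v'\|\leq C\|h\|\,.
\end{equation}

\subsubsection{The small part}

By \eqref{W} we have $z\tilde W(y,z)\leq\eps y$. For $-\alpha-\sigma\leq p\leq2$,
identity \eqref{fubini} with the nonincreasing weight $w=x^{p-2}$ therefore gives
\begin{equation}\label{rbound}
 \|x^pr\|\leq\iint y^{p-1}z\,\tilde W(y,z)f(y)|h(z)|\,dy\,dz
 \leq\eps M_p\|h\|\leq C\eps\|h\|\,.
\end{equation}
The case $p=0$ is the first estimate in \eqref{goal}.

\subsubsection{The regular part}

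Since $|h|\leq2f$, we have $|P|\leq4K\,f\otimes f$, so $yP$ is integrable on
$(0,\infty)^2$ by \eqref{moments}. Consequently
\[
 x^2v(x)=\iint_{\{y<x\}}yP\,dy\,dz-\iint_{\{y+z<x\}}yP\,dy\,dz
\]
is bounded and absolutely continuous. We differentiate, divide by $x$ and insert
$h=r+v$. With $a(x)=\int K(x,z)f(z)\,dz$ this gives, almost everywhere,
\begin{equation}\label{ode}
 xv'=(a-2)v+S\,,
\end{equation}
where
\[
 S(x)=a(x)r(x)+f(x)\int\tilde K(x,z)h(z)\,dz-\frac1x\int_0^xyP(y,x-y)\,dy\,.
\]
It follows from \eqref{W} and \eqref{moments} that
\begin{equation}\label{abound}
 \frac74\leq a(x)\leq C(x^\alpha+x^{-\alpha})\,.
\end{equation}

We claim that
\begin{equation}\label{Sbound}
 \|x^{-\sigma}S\|\leq C\|h\|\,.
\end{equation}
For the term $ar$ this follows from \eqref{abound} and from \eqref{rbound} with
$p=\pm\alpha-\sigma$. The other two terms contribute at most
\[
 I=\iint y^{-\sigma}\tilde K(y,z)f(y)|h(z)|\,dy\,dz
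 +\iint\frac{y\,|P(y,z)|}{(y+z)^{1+\sigma}}\,dy\,dz\,.
\]
Let $L(y,z)=y^{-\sigma}\big(2+(z/y)^\alpha\big)$. Then
\[
 \frac{y\,\tilde K(y,z)}{(y+z)^{1+\sigma}}\leq y^{-\sigma}\tilde K(y,z)\leq L(y,z)
 \qquad\mbox{and}\qquad\frac{y\,K(y,z)}{(y+z)^{1+\sigma}}\leq L(z,y)\,.
\]
For the last inequality we use $(y+z)^{-\sigma}\leq z^{-\sigma}$, together with
$K\leq2+(y/z)^\alpha$ if $z<y$, and $yK\leq2y+z\leq 2(y+z)$ if $z\geq y$. Hence, by
\eqref{moments} and Lemma \ref{L.difference},
\[
 I\leq3\iint L(y,z)f(y)|h(z)|\,dy\,dz
 =6M_{-\sigma}\|h\|+3M_{-\alpha-\sigma}\|x^\alpha h\|\leq C\|h\|\,,
\]
which proves \eqref{Sbound}.

The coefficient $a$ may be singular at zero, but it has a favourable sign. Indeed,
$1+\sigma\leq\frac32\leq\frac67a$ by \eqref{abound}, so \eqref{ode} implies
\[
 \big(x^{1-\sigma}|v|\big)'\geq x^{-\sigma}\big((a-1-\sigma)|v|-|S|\big)
 \geq x^{-\sigma}\Big(\frac a7|v|-|S|\Big)
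\]
almost everywhere. We integrate over $(1/R,R)$ and drop the boundary term at $1/R$,
which is nonpositive, to find
\[
 \frac17\int_{1/R}^Rx^{-\sigma}a|v|\,dx\leq R^{1-\sigma}|v(R)|+\|x^{-\sigma}S\|\,.
\]
Since $x^2v$ is bounded, letting $R\to\infty$ gives
$\|x^{-\sigma}av\|\leq7\|x^{-\sigma}S\|$. We return to \eqref{ode} and use
$|a-2|\leq a$ to conclude that $\|x^{1-\sigma}v'\|\leq8\|x^{-\sigma}S\|$. In view of
\eqref{Sbound}, this is the second estimate in \eqref{goal}.

\medskip
Finally,
\[
 \|v(\cdot+t)-v\|\leq\int\!\int_x^{x+t}|v'(y)|\,dy\,dx
 =\int\min(y,t)|v'(y)|\,dy\leq t^\sigma\|x^{1-\sigma}v'\|\,,
\]
while $\|r(\cdot+t)-r\|\leq2\|r\|$. Together with \eqref{goal} this proves Proposition
\ref{P.main}.\qed

\end{document}
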